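\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{question}[teo]{Question}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ex}[teo]{Example}

\newcommand{\M}{\mathsf{M}}
\newcommand{\Mt}{\widetilde{\mathsf{M}}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Nt}{\widetilde{\mathsf{N}}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\rev}{\mathrm{rev}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}

\title[Generic relaxations and Kazhdan--Lusztig lower bounds]{Generic relaxations of matroids and Kazhdan--Lusztig lower bounds}
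\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferroni and Vecchi showed that turning a circuit-hyperplane into a basis increases the Kazhdan--Lusztig, inverse Kazhdan--Lusztig and $Z$-polynomial of a matroid by amounts that depend only on its rank. We prove that these amounts bound the increase per new basis for generic relaxations, which can take any loopless matroid to a uniform one. Hence the known formulas for sparse paving matroids are sharp lower bounds for all loopless matroids, once circuit-hyperplanes are replaced by non-bases. We also prove, by a formula with non-negative terms, that the inverse Kazhdan--Lusztig polynomial cannot increase when passing to a cell of a regular matroid subdivision. As an application, a matroid of rank $k$ on $n$ elements is non-degenerate if its proportion of non-bases is less than $k(n-k)/(4n^2)$.
\end{abstract}

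\maketitle

\section{Introduction}

\subsection{Overview}
The polynomials that Kazhdan and Lusztig attached to Bruhat intervals have a counterpart $P_\M$ for every matroid $\M$, due to Elias et al.\ \cite{EPW}. It is usually studied together with the $Z$-polynomial $Z_\M$ of Proudfoot et al.\ \cite{PXY} and the inverse Kazhdan--Lusztig polynomial $Q_\M$ of Gao and Xie \cite{GX}. Braden et al.\ \cite{BHMPW} proved that all three have non-negative coefficients.

The recursions that define them involve much cancellation, so it is hard to tell how they react when a matroid acquires new bases. Ferroni and Vecchi settled this for a single circuit-hyperplane. For $k\geq 2$ put
\begin{equation}\label{eq:pqz}
\begin{gathered}
p_k=P_{\U_{k,k+1}}-P_{\U_{k-1,k}},\qquad q_k=Q_{\U_{k,k+1}}-Q_{\U_{k-1,k}},\\
z_k=Z_{\U_{k,k+1}}-(1+t)Z_{\U_{k-1,k}},
\end{gathered}
\end{equation}
where $\U_{k,n}$ is the uniform matroid of rank $k$ on $n$ elements.

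\begin{teo}[{\cite[Theorem 1.3]{FV}}]\label{thm:FV}
Let $\M$ have rank $k\geq 2$, and let $\Mt$ be obtained by adding a circuit-hyperplane of $\M$ to its bases. Then
\[P_{\Mt}-P_\M=p_k,\qquad Q_{\Mt}-Q_\M=q_k,\qquad Z_{\Mt}-Z_\M=z_k,\]
and these polynomials have non-negative coefficients.
\end{teo}

They deduced that $P_\M=P_{\U_{k,n}}-\lambda p_k$ for a sparse paving matroid with $\lambda$ circuit-hyperplanes, and likewise for $Q$ and $Z$. They also deduced that $\Mt$ is always \emph{non-degenerate}, meaning that $\deg P_{\Mt}=\lfloor\frac{k-1}{2}\rfloor$.

Formulas of this type were later found for stressed hyperplanes by Ferroni, Nasr and Vecchi \cite{FNV}, and for stressed subsets by Ferroni and Schr\"oter \cite{FS}. These operations need a flat whose restriction and contraction are both uniform, and they reach a uniform matroid only from elementary split matroids. For arbitrary matroids, Cao, Hu and Mao \cite{CHM} recently proved Gedeon's conjecture that $\U_{k,n}$ maximizes the coefficients of $P$ and $Z$. The only lower bounds for arbitrary matroids that we are aware of are non-negativity and comparisons with minors \cite{BHMPW,BV}. In this paper we show that $p_k$, $q_k$ and $z_k$ give sharp lower bounds for all loopless matroids.

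\subsection{Outline and main results}
Inequalities between polynomials are always coefficient-wise. Section \ref{sec:two} collects the results that we use.

In Section \ref{sec:three} we study \emph{specializations}. We say that $\M$ is a specialization of $\Mt$ if the base polytope of $\M$ is a cell, of any dimension, in a regular matroid subdivision of the base polytope of $\Mt$. Theorem \ref{thm:formula} expresses $Q_{\Mt}-Q_\M$ as an explicit sum of polynomials with non-negative coefficients. This gives the following extension of the positivity of $q_k$.

\begin{teo}\label{thm:spec}
If $\M$ is a specialization of $\Mt$, then $Q_\M\leq Q_{\Mt}$.
\end{teo}

Section \ref{sec:four} contains our main result. Let $\M$ have rank $k$. A \emph{generic relaxation} of $\M$ is the truncation to rank $k$ of any matroid that has $\M$ as a quotient. For vector configurations, this means writing $\M$ as a projection and then replacing the centre of projection by a generic one. Let $\mu^+(\M)$ be the absolute value of the M\"obius invariant of $\M$.

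\begin{teo}\label{thm:main}
Let $\M$ be a loopless matroid of rank $k\geq2$, and let $\Mt$ be a generic relaxation of $\M$ with $\lambda$ new bases. Put $\Delta=\mu^+(\Mt)-\mu^+(\M)$. Then $0\leq\Delta\leq\lambda$, and
\[P_{\Mt}-P_\M\leq\Delta\, p_k,\qquad Q_{\Mt}-Q_\M\leq\Delta\, q_k,\qquad Z_{\Mt}-Z_\M\leq\Delta\, z_k .\]
\end{teo}

The same inequalities follow for the relaxation of any stressed subset (Corollary \ref{cor:stressed}). Theorem \ref{thm:FV} says that they are equalities for a circuit-hyperplane.

The uniform matroid is a generic relaxation of every matroid of the same rank and size. In Section \ref{sec:five} we use this to remove the sparse paving hypothesis from \cite[Theorem 1.5]{FV}, whose identities become inequalities.

\begin{teo}\label{thm:all}
Let $\M$ be a loopless matroid of rank $k\geq2$ on $n$ elements, and let $\lambda$ be the number of $k$-subsets that are not bases. Then
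\[P_\M\geq P_{\U_{k,n}}-\lambda p_k,\qquad Q_\M\geq Q_{\U_{k,n}}-\lambda q_k,\qquad Z_\M\geq Z_{\U_{k,n}}-\lambda z_k .\]
For $k\geq3$, the first and the third inequality are each an equality if and only if $\M$ is sparse paving.
\end{teo}

Thus, whenever there is a sparse paving matroid with a given rank, size and number of bases, it minimizes every coefficient among the loopless matroids with those parameters. We also obtain a criterion for non-degeneracy that only requires counting bases.

\begin{cor}\label{cor:nondeg}
A matroid of rank $k$ on $n$ elements with fewer than $\frac{k(n-k)}{4n^2}\binom nk$ non-bases is non-degenerate.
\end{cor}

For $n=2k$ this allows any proportion of non-bases below $\frac1{16}$, whereas the proportion in a sparse paving matroid is at most $\frac1{k+1}$.

One would like to have both monotonicity and these upper bounds for every rank-preserving weak map. We do not prove this, and we discuss it in Section \ref{sec:six}.

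\section{Basics and notation}\label{sec:two}

\subsection{Matroid theory}
Our terminology is that of Oxley \cite{Oxley}. The ground set is $E$, the lattice of flats is $\mathscr L(\M)$, and the base polytope is $\mathscr P(\M)\subseteq\mathbb R^E$. As in \cite{FV}, $\M^F$ is the restriction to $F$, $\M_F$ is the contraction of $F$, and $\B_n=\U_{n,n}$. The truncation $\Tr_k\LL$ has rank function $\min(\rk_\LL,k)$.

A matroid $\M$ is a \emph{quotient} of a matroid $\LL$ on the same ground set if $\rk_\LL(A)-\rk_\M(A)$ is non-decreasing in $A$. The quotient is \emph{elementary} if $\rk\LL-\rk\M=1$. The following facts are in \cite[Section 7.3]{Oxley}.

\begin{prop}\label{prop:quot}
Let $\M$ be a quotient of $\LL$, and let $s=\rk\LL-\rk\M$.
\begin{enumerate}[\normalfont(a)]
\item Every flat of $\M$ is a flat of $\LL$.
\item There is a matroid $\widehat\LL$ on $E\sqcup X$, with $X$ independent of size $s$, such that $\widehat\LL\sm X=\LL$ and $\widehat\LL/X=\M$.
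\item There are matroids $\LL=\LL_0,\LL_1,\dots,\LL_s=\M$, each an elementary quotient of the previous one.
\end{enumerate}
\end{prop}

In terms of the Tutte polynomial, $\mu^+(\M)=T_\M(1,0)$. Hence, if $f$ is neither a loop nor a coloop,
\begin{equation}\label{eq:mu}
\mu^+(\M)=\mu^+(\M\sm f)+\mu^+(\M/f).
\end{equation}
The coefficients of $T_\M(1,y)$ form the $h$-vector of the dual matroid. The monotonicity of $h$-vectors under weak maps \cite[Proposition 5.2]{LM} therefore reads as follows.

\begin{lema}\label{lem:h}
If $\M$ and $\Mt$ have the same ground set and every basis of $\M$ is a basis of $\Mt$, then $T_\M(1,y)\leq T_{\Mt}(1,y)$.
\end{lema}

Let $\nu$ be a real function on the bases of $\Mt$, and write $w(B)=\sum_{e\in B}w_e$ for $w\in\mathbb R^E$. Then $\nu$ is a \emph{valuated matroid} if, for every $w$, the minimizers of $\nu(B)-w(B)$ are the bases of a matroid $\Mt_w$ \cite{DW,Speyer}. The polytopes $\mathscr P(\Mt_w)$ are the cells of the regular subdivision induced by $\nu$. Thus $\M$ is a specialization of $\Mt$ exactly when $\M=\Mt_0$ for some valuated matroid $\nu$. We need two standard properties.
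\begin{itemize}
\item A basis minimizes $\nu(B)-w(B)$ as soon as no single exchange decreases this quantity \cite{DW}.
\item For $k\leq\rk\Mt$, the function $I\mapsto\min\{\nu(B):B\supseteq I\}$ on the independent $k$-sets is again a valuated matroid \cite{Murota}.
\end{itemize}

\subsection{Kazhdan--Lusztig polynomials}
Let $\M$ be loopless. We work in the incidence algebra of $\mathscr L(\M)$ over $\mathbb Z[t,t^{-1}]$, where a matroid invariant is evaluated on an interval $[F,G]$ through the minor $(\M^G)_F$. The map $a^{\rev}_{FG}(t)=t^{\rk G-\rk F}a_{FG}(t^{-1})$ is an algebra automorphism. Let $\chi$ be the characteristic polynomial, and put $\widehat Q_\M=(-1)^{\rk\M}Q_\M$.

The polynomials $P_\M$ and $Q_\M$ equal $1$ for the empty matroid and have degree less than $\frac12\rk\M$ otherwise. Subject to this, the three invariants are determined by
\begin{equation}\label{eq:def}
P^{\rev}=\chi P,\qquad \widehat Q=P^{-1},\qquad Z_\M=\sum_{F\in\mathscr L(\M)}t^{\rk F}P_{\M_F};
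\end{equation}
see \cite{EPW,GX,PXY}. They are unchanged by simplification and multiplicative on direct sums, and they have non-negative coefficients \cite{BHMPW}. We set all three to zero on matroids with loops.

Define $\tau(\M)=[t^{(k-1)/2}]P_\M$ if $\M$ has odd rank $k$, and $\tau(\M)=0$ otherwise. For a flat $F\neq\varnothing,E$, the product $Q_{\M^F}P_{\M_F}$ has degree at most $\frac{k-2}2$. So $\widehat Q=P^{-1}$ gives
\begin{equation}\label{eq:tau}
\tau(\M)=[t^{(k-1)/2}]\,Q_\M\qquad(k\text{ odd}).
\end{equation}

Now let $f$ be an element of $\M$ that is not a coloop, and put $\K=\M/f$. We split the proper flats $F$ of $\K$ into two families. The family $\mathscr T(\M)$ consists of those with $\rk_\M(F\cup f)=\rk_\M(F)$, and $\mathscr S(\M)$ consists of the others.

\begin{teo}[{\cite[Theorem 2.8]{BV}, \cite[Theorem 1.4]{BFMN}}]\label{thm:del}
Suppose that $\M$ is simple of rank $k$. With ranks of flats taken in $\K$,
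\begin{align*}
P_\M&=P_{\M\sm f}-tP_\K+\sum_{F\in\mathscr S(\M)}t^{(k-\rk F)/2}\,P_{\K^F}\,\tau(\K_F),\\
Z_\M&=Z_{\M\sm f}+\sum_{F\in\mathscr S(\M)}t^{(k-\rk F)/2}\,Z_{\K^F}\,\tau(\K_F),\\
Q_\M&=Q_{\M\sm f}+(1+t)Q_\K-t^{k/2}\tau(\K)-\sum_{F\in\mathscr T(\M)}t^{(\rk F+1)/2}\,\tau(\K^F)\,Q_{\K_F}.
\end{align*}
\end{teo}

Finally, $P$, $Q$, $Z$ and $\mu^+$ are \emph{valuative} \cite{AS,FS}. By \cite{DF}, this means that they satisfy every linear relation among the indicator functions $[\M]$ of the base polytopes of matroids on $E$.

\section{Specializations of a matroid}\label{sec:three}

\subsection{Relative inverse Kazhdan--Lusztig polynomials}
The next definition is modelled on the relative $g$-polynomials of Braden and MacPherson \cite{BM}.

\begin{defi}
For a loopless matroid $\M$ of rank $k$ and $S\subseteq E$, let
\[Q_{\M,S}=\sum_{F\in\mathscr L(\M),\ F\supseteq S}(-1)^{k-\rk F}\,Q_{\M^F}\,P_{\M_F}.\]
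If $\M$ has a loop, let $Q_{\M,S}=0$.
\end{defi}

Let $\pi_S$ be the diagonal element of the incidence algebra with entry $1$ at the flats containing $S$ and $0$ at the others. Then
\begin{equation}\label{eq:rel}
(-1)^kQ_{\M,S}=(\widehat Q\,\pi_S\,P)_{\varnothing E}.
\end{equation}
In particular $Q_{\M,E}=Q_\M$, and $Q_{\M,\varnothing}=0$ unless $\M$ is empty. For an element $e$, the polynomial $Q_{\M,e}$ has degree less than $k/2$. When $k$ is odd, the degree count behind \eqref{eq:tau} shows that its coefficient of $t^{(k-1)/2}$ is $\tau(\M)$.

We will prove non-negativity by realizing every coefficient of $Q_{\M,e}$, up to a positive factor, as $\tau$ of a larger matroid. Put
\[b_{\M,e}(t)=Q_{\M,e}(t)-t^kQ_{\M,e}(t^{-1}).\]
The following identity is a combinatorial analogue of the Thom--Sebastiani formula.

\begin{lema}\label{lem:par}
Let $\N$ be the parallel connection of two loopless matroids $\M_1$ and $\M_2$ along $e$. Then $(1-t)\,b_{\N,e}=b_{\M_1,e}\,b_{\M_2,e}$.
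\end{lema}

\begin{proof}
From \eqref{eq:def} we get $\widehat Q=\widehat Q^{\rev}\chi$, and therefore
\[\widehat Q\,\pi_eP-(\widehat Q\,\pi_eP)^{\rev}=\widehat Q^{\rev}(\chi\pi_e-\pi_e\chi)P.\]
The entry of $\chi\pi_e-\pi_e\chi$ at $[G,F]$ is $\chi_{GF}$ if $e\in F\sm G$, and zero otherwise. So every loopless $\M$ containing $e$ satisfies
\begin{equation}\label{eq:b}
(-1)^{\rk\M}\,b_{\M,e}=\sum_{\substack{G\subseteq F\\ e\in F\sm G}}\widehat Q^{\rev}_{\M^G}\;\chi_{(\M^F)_G}\;P_{\M_F}.
\end{equation}

The pairs of flats that occur for $\N$ are the pairs $(G_1\cup G_2,F_1\cup F_2)$, where $(G_i,F_i)$ occurs for $\M_i$. The restriction $\N^{G_1\cup G_2}$ and the contraction $\N_{F_1\cup F_2}$ are the direct sums of the corresponding minors of $\M_1$ and $\M_2$. The middle minor is the parallel connection of the two middle minors. Its characteristic polynomial is the product of theirs divided by $t-1$ \cite{Bry}. Hence the sum \eqref{eq:b} for $\N$ is the product of the sums for $\M_1$ and $\M_2$, divided by $t-1$. Since $\rk\N=\rk\M_1+\rk\M_2-1$, the lemma follows.
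\end{proof}

\begin{prop}\label{prop:pos}
The polynomial $Q_{\M,S}$ has non-negative coefficients for all $\M$ and $S$.
\end{prop}

\begin{proof}
We may assume that $\M$ is loopless, of rank $k$. First let $S=\{e\}$, and write $b_{\M,e}=\sum b_it^i$. Then $b_{k-i}=-b_i$ for all $i$, and $b_j=[t^j]Q_{\M,e}$ for $0\leq j<k/2$.

Fix such a $j$, and let $\G$ be a binary projective geometry of rank $m=k-2j$ that meets $\M$ only in $e$. Every interval of $\mathscr L(\G)$ is modular, so it has $P=1$ by \cite[Proposition 2.14]{EPW}. Hence $\widehat Q$ is the M\"obius function $\mu$ of $\mathscr L(\G)$, and
\[Q_{\G,e}=(-1)^{m-1}\sum_{F\not\ni e}\mu(\varnothing,F).\]
This number is Crapo's invariant $\beta=\beta(\G)$, which is positive because $\G$ is connected \cite[Section 7.3]{Zas}. Thus $b_{\G,e}=\beta(1-t^m)$.

By Lemma \ref{lem:par}, the parallel connection $\N$ of $\M$ and $\G$ satisfies
\[b_{\N,e}=\beta\,(1+t+\dots+t^{m-1})\,b_{\M,e}.\]
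The rank of $\N$ is $2(k-j-1)+1$, so
\[0\leq\tau(\N)=[t^{k-j-1}]\,b_{\N,e}=\beta\sum_{i=j}^{k-j-1}b_i=\beta\, b_j.\]
In the last step, the terms with $j<i<k-j$ cancel by antisymmetry.

For general $S$ we use induction on the rank. The case $S=\varnothing$ is clear. Otherwise choose $e\in S$. Since $\pi_e\pi_S=\pi_S$, we have $\widehat Q\pi_SP=(\widehat Q\pi_eP)(\widehat Q\pi_SP)$. By \eqref{eq:rel} this says that
\[Q_{\M,S}=\sum_{F\in\mathscr L(\M),\ F\ni e}Q_{\M^F,e}\;Q_{\M_F,\,S\sm F}.\]
Every factor on the right has non-negative coefficients.
\end{proof}

\subsection{A formula for specializations}
Let $\nu$ be a valuated matroid on $\Mt$ with $\Mt_0=\M$. The functions that induce the same subdivision and have the same minimizers form a relatively open rational cone. We may therefore assume that $\nu$ takes integer values.

\begin{lema}\label{lem:local}
Let $w\in\mathbb Z^E$, and let $u\in\mathbb R^E$ satisfy $|u_i-u_j|<1$ for all $i,j$. Then the bases of $\Mt_{w+u}$ are the bases of $\Mt_w$ that maximize $u(B)$.
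\end{lema}

\begin{proof}
Put $g(B)=\nu(B)-w(B)$, and let $\mathscr A$ be the set of bases of $\Mt_w$ that maximize $u$. Let $B\in\mathscr A$, and let $B'$ be a basis of $\Mt$ obtained from $B$ by one exchange. Then $g(B')-g(B)$ is a non-negative integer. The number $u(B')-u(B)$ is less than $1$, and it is at most $0$ when $g(B')=g(B)$. Hence $(g-u)(B')\geq(g-u)(B)$, with equality only if $B'\in\mathscr A$.

It follows that $\mathscr A$ consists of bases of $\Mt_{w+u}$ and is closed under exchanges within that matroid. Any two bases of a matroid are joined by a sequence of exchanges, so $\mathscr A$ contains all of them.
\end{proof}

For a positive integer $R$, let $W_R$ be the set of $w\in[0,R]^E$ with at least one zero coordinate. Write $S(w)=\{e:w_e=0\}$.

\begin{teo}\label{thm:formula}
For all sufficiently large $R$,
\[Q_{\Mt}=Q_\M+\sum_{\substack{w\in W_R\cap\mathbb Z^E\\ w\neq0}}Q_{\Mt_w,\,S(w)}.\]
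\end{teo}

\begin{proof}
The standard triangulation of $\mathbb R^E$ restricts to a triangulation of $W_R$. It has one simplex $\sigma$ for each $w\in W_R\cap\mathbb Z^E$ and each chain of sets
\[S(w)\subseteq F_1\subsetneq\dots\subsetneq F_m=E,\]
and the $m$ vertices of $\sigma$ are the points $w-\mathbf 1_{E\sm F_i}$. Indeed, a point $v\in W_R$ lies in the relative interior of exactly one such simplex: $w$ is obtained by rounding $v$ up, and the $F_i$ are the sublevel sets of $w-v$.

By Lemma \ref{lem:local}, $\Mt_v$ is constant on the relative interior of $\sigma$. By the greedy algorithm its value there is
\[\Mt_\sigma=\bigoplus_{i=1}^m\bigl((\Mt_w)^{F_i}\bigr)_{F_{i-1}},\qquad F_0=\varnothing.\]

We claim that, for large $R$,
\begin{equation}\label{eq:ind}
[\Mt]=\sum_\sigma(-1)^{\dim\sigma}\,[\Mt_\sigma].
\end{equation}
Both sides vanish outside $\mathscr P(\Mt)$. For $x\in\mathscr P(\Mt)$, let $A_x=\{v\in\mathbb R^E:x\in\mathscr P(\Mt_v)\}$. This is the set of subgradients at $x$ of the convex envelope of $\nu$. It is non-empty, closed, convex and invariant under translation by $\mathbb R\mathbf 1_E$. There are only finitely many such sets, so all of them meet $W_R$ when $R$ is large.

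The projection to $\mathbb R^E/\mathbb R\mathbf 1_E$ maps $W_R$ homeomorphically onto the convex body $\{\max v-\min v\leq R\}$. Hence $A_x\cap W_R$ is contractible. It is closed and is a union of open simplices, so it is a subcomplex. The right-hand side of \eqref{eq:ind} at $x$ is its Euler characteristic, which is $1$. This proves the claim.

Now apply the valuation $Q$ to \eqref{eq:ind} and collect the terms with a fixed $w$. A term vanishes unless $\Mt_w$ is loopless and every $F_i$ is a flat of it, because otherwise $\Mt_\sigma$ has a loop. With $F_1$ also fixed, we have in the incidence algebra of $\mathscr L(\Mt_w)$
\[\sum_{F_1\subsetneq\dots\subsetneq F_m=E}(-1)^{m-1}\prod_{i=2}^mQ_{F_{i-1}F_i}=(Q^{-1})_{F_1E}=(-1)^{\rk E-\rk F_1}P_{F_1E}.\]
So $w$ contributes $Q_{\Mt_w,S(w)}$. The contribution of $w=0$ is $Q_{\M,E}=Q_\M$.
\end{proof}

Theorem \ref{thm:spec} follows from Theorem \ref{thm:formula} and Proposition \ref{prop:pos}.

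\section{Generic relaxations}\label{sec:four}

\subsection{Structural properties}
Recall that $\Mt$ is a generic relaxation of a matroid $\M$ of rank $k$ if $\Mt=\Tr_k\LL$ for some $\LL$ that has $\M$ as a quotient. Every basis of $\M$ is then a basis of $\Mt$.

\begin{ex}\label{ex:free}
For $A\subseteq E$, let $\LL$ be obtained from $\M\sm A$ by adding the elements of $A$ as coloops. By submodularity, $\M$ is a quotient of $\LL$. The generic relaxation $\Tr_k\LL$ moves the elements of $A$ into general position. For $A=E$ it is $\U_{k,n}$.
\end{ex}

\begin{prop}\label{prop:gen}
If $\Mt$ is a generic relaxation of $\M$, then $\M$ is a specialization of $\Mt$. Consequently $Q_\M\leq Q_{\Mt}$ and $\tau(\M)\leq\tau(\Mt)$.
\end{prop}

\begin{proof}
Take $\widehat\LL$ and $X$ as in Proposition \ref{prop:quot}(b). The function $\widehat B\mapsto|X\sm\widehat B|$ on the bases of $\widehat\LL$ is affine, so it is a valuated matroid. Truncate it to rank $k$ and restrict to subsets of $E$. This gives the valuated matroid
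\[\nu(B)=\min\{|X\sm\widehat B|:\widehat B\supseteq B\text{ is a basis of }\widehat\LL\}\]
on the bases of $\Mt$. It is non-negative, and it vanishes exactly when $B\cup X$ is a basis of $\widehat\LL$, that is, when $B$ is a basis of $\M$. The two inequalities follow from Theorem \ref{thm:spec} and \eqref{eq:tau}.
\end{proof}

\subsection{Generic relaxations and deletion}
For the rest of the section, fix $k\geq2$ and $\Phi\in\{P,Q,Z\}$. Let $\varphi_k$ be the corresponding polynomial $p_k$, $q_k$ or $z_k$.

As in \cite{CHM}, we will discard non-negative terms from the deletion formulas. The main difficulty is the negative term $-tP_\K$. We remove it by comparing matroids that have the same contraction $\K$.

For a matroid $\K$ of rank $k-1$ and a proper flat $F$ of $\K$, put
\[\omega_\K(F)=\begin{cases}t^{(k-\rk F)/2}\,\Phi_{\K^F}\,\tau(\K_F)&\text{if }\Phi\in\{P,Z\},\\[2pt] t^{(\rk F+1)/2}\,\tau(\K^F)\,Q_{\K_F}&\text{if }\Phi=Q.\end{cases}\]
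This is a polynomial with non-negative coefficients, and it is zero if $\K$ has a loop.

\begin{lema}\label{lem:unified}
There are polynomials $\Lambda_\K$, depending only on $\Phi$ and $\K$, such that
\[\Phi_\M-\Phi_{\M\sm f}=\Lambda_{\M/f}-\sum_{F\in\mathscr T(\M)}\omega_{\M/f}(F)\]
whenever $\M$ is loopless of rank $k$ and $f$ is not a coloop.
\end{lema}

\begin{proof}
If $\K$ has a loop, put $\Lambda_\K=0$. This case arises exactly when $f$ is parallel to another element, and then both sides vanish. Otherwise we may simplify $\M$ and apply Theorem \ref{thm:del}. The formula for $Q$ already has the required form. For $P$ and $Z$, write the sum over $\mathscr S(\M)$ as the sum over all proper flats of $\K$ minus the sum over $\mathscr T(\M)$.
\end{proof}

Call $(\LL,\LL')$ an \emph{elementary pair of rank $r$} if $\rk\LL=r>k$ and $\LL'$ is a loopless elementary quotient of $\LL$. For such a pair put
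\[\delta(\LL,\LL')=\Phi_{\Tr_k\LL}-\Phi_{\Tr_k\LL'},\qquad\Delta(\LL,\LL')=\mu^+(\Tr_k\LL)-\mu^+(\Tr_k\LL').\]

Suppose that $\LL$ is simple and that $f$ is not a coloop of $\LL$. Then $\rk_{\LL'}(E\sm f)\geq r-1$, so $f$ is not a coloop of $\LL'$. Thus $(\LL\sm f,\LL'\sm f)$ is an elementary pair of rank $r$.

We now construct a second pair $(\J,\J')$ on $E$. Let $\J$ be obtained from $\LL/f$ by adding $f$ as a coloop. Since $\LL'/f$ is an elementary quotient of $\LL/f$, Proposition \ref{prop:quot}(b) gives a matroid $\J'$ with
\[\J'\sm f=\LL/f,\qquad\J'/f=\LL'/f.\]
It is loopless because $\LL$ is simple. On sets avoiding $f$, the rank functions of $\J$ and $\J'$ agree. On sets containing $f$, they equal $\rk_\LL$ and $\rk_{\LL'}$ respectively. Hence $\rk_\J-\rk_{\J'}$ is non-decreasing, and $(\J,\J')$ is an elementary pair of rank $r$.

\begin{prop}\label{prop:key}
In this situation,
\begin{align*}
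\delta(\LL,\LL')&\leq\delta(\LL\sm f,\LL'\sm f)+\delta(\J,\J'),\\
\Delta(\LL,\LL')&=\Delta(\LL\sm f,\LL'\sm f)+\Delta(\J,\J').
\end{align*}
\end{prop}

\begin{proof}
Let $\Mt,\M,\Nt,\N$ be the truncations to rank $k$ of $\LL,\LL',\J,\J'$. They are loopless. Since $r>k$, the element $f$ is a coloop of none of them. By construction,
\begin{equation}\label{eq:same}
\Nt/f=\Mt/f,\qquad\N/f=\M/f,\qquad\Nt\sm f=\N\sm f=\Tr_k(\LL/f).
\end{equation}
The identity for $\Delta$ follows from \eqref{eq:mu} and \eqref{eq:same}.

Since $f$ is a coloop of $\J$, the family $\mathscr T(\Nt)$ is empty. Apply Lemma \ref{lem:unified} to all four matroids. By \eqref{eq:same} the terms $\Lambda$ cancel, and we obtain
\begin{multline}\label{eq:diff}
\delta(\LL,\LL')-\delta(\LL\sm f,\LL'\sm f)-\delta(\J,\J')\\
=\sum_{F\in\mathscr T(\M)}\omega_{\M/f}(F)-\sum_{F\in\mathscr T(\N)}\omega_{\M/f}(F)-\sum_{F\in\mathscr T(\Mt)}\omega_{\Mt/f}(F).
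\end{multline}
It therefore suffices to show that every $F\in\mathscr T(\M)\sm\mathscr T(\N)$ belongs to $\mathscr T(\Mt)$ and satisfies $\omega_{\M/f}(F)\leq\omega_{\Mt/f}(F)$.

Fix such an $F$ and put $G=F\cup f$. This is a proper flat of $\M$, hence a flat of $\LL'$ of rank less than $k$. The condition $F\notin\mathscr T(\N)$ says that $\rk_{\J'}(G)=\rk_{\J'}(F)+1$. By the definition of $\J'$, this means that
\[\rk_{\LL'}(G)=\rk_\LL(G).\]
Since $\rk_\LL-\rk_{\LL'}$ is non-decreasing, $\LL$ and $\LL'$ agree on all subsets of $G$. By Proposition \ref{prop:quot}(a), $G$ is a flat of $\LL$, and thus a proper flat of $\Mt$, with $\Mt^G=\M^G$. It follows that $F\in\mathscr T(\Mt)$ and $(\Mt/f)^F=(\M/f)^F$.

Finally, $\M_G$ is a quotient of $\LL_G$, and $\Mt_G$ is the truncation of $\LL_G$ to the rank of $\M_G$. So $\Mt_G$ is a generic relaxation of $\M_G$. Proposition \ref{prop:gen} gives $Q_{\M_G}\leq Q_{\Mt_G}$ and $\tau(\M_G)\leq\tau(\Mt_G)$. Hence $\omega_{\M/f}(F)\leq\omega_{\Mt/f}(F)$, and \eqref{eq:diff} has no positive coefficient.
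\end{proof}

The induction will end at matroids with a single circuit, for which we need the following lemma.

\begin{lema}\label{lem:incr}
For $m\geq2$ we have $p_m\leq p_{m+1}$, $q_m\leq q_{m+1}$ and $(1+t)z_m\leq z_{m+1}$.
\end{lema}

\begin{proof}
We use the formulas for $\U_{m,m+1}$ from \cite{PWY} and \cite[Theorem 3.3]{GX}.
\begin{itemize}
\item For $i\geq1$, we have $[t^i]P_{\U_{m,m+1}}=\frac1{i+1}\binom{m-i-1}{i}\binom{m+1}i$, where the first binomial coefficient is read as $0$ for $m\leq2i$. Both binomial coefficients are non-negative, non-decreasing and convex as sequences in $m\geq1$. So their product is convex, and its successive differences $[t^i]p_m$ are non-decreasing. The constant term of $p_m$ is $0$.

\item For $2i\leq m$, we have $[t^i]Q_{\U_{m,m+1}}=\binom{m+1}{i+1}-\binom{m+1}i$. Hence $[t^i]q_m=\binom mi-\binom m{i-1}\geq0$ for $2i<m$, and the other coefficients of $q_m$ vanish. For $2i<m$ we get $[t^i](q_{m+1}-q_m)=\binom m{i-1}-\binom m{i-2}\geq0$.

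\item Put $c_i=\tau(\U_{2i-1,2i})$. Theorem \ref{thm:del} gives
\[Z_{\U_{m,m+1}}=(1+t)^m+\sum_{i\geq1}\binom m{2i}c_i\,t^i(1+t)^{m-2i},\]
which is also true for $m=1$. Therefore $z_m=\sum_{i\geq1}\binom{m-1}{2i-1}c_i\,t^i(1+t)^{m-2i}$, and the inequality holds term by term.\qedhere
\end{itemize}
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

\begin{proof}
By Lemma \ref{lem:h}, the polynomial $T_{\Mt}(1,y)-T_\M(1,y)$ has non-negative coefficients. Its values at $y=0$ and $y=1$ are $\Delta$ and $\lambda$, so $0\leq\Delta\leq\lambda$.

Write $\Mt=\Tr_k\LL$ and factor the quotient as in Proposition \ref{prop:quot}(c). Each $\LL_i$ is loopless, since it has $\M$ as a quotient. The differences of $\Phi$ and of $\mu^+$ telescope along the matroids $\Tr_k\LL_i$. So it is enough to prove that
\begin{equation}\label{eq:goal}
\delta(\LL,\LL')\leq\Delta(\LL,\LL')\,\varphi_k
\end{equation}
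for every elementary pair $(\LL,\LL')$.

Fix the rank $r$ of the pair, and use induction on the number of elements of $\LL$ that are not coloops. If two elements are parallel in $\LL$, then they are parallel in $\LL'$, and deleting one of them changes neither side of \eqref{eq:goal}. If $\LL$ is simple and has a non-coloop $f$, then $\LL\sm f$ and $\J$ both have fewer non-coloops than $\LL$. In that case \eqref{eq:goal} follows from Proposition \ref{prop:key}.

There remains the case $\LL=\B_r$. Here $\LL'$ has exactly one circuit, of size $j+1\geq2$, say.

Suppose first that $r=k+1$. Then $\Tr_k\LL=\U_{k,k+1}$ and $\LL'=\U_{j,j+1}\oplus\B_{k-j}$, so $\Delta(\LL,\LL')=k-j$. By \eqref{eq:pqz}, $\delta(\LL,\LL')$ equals
\[\sum_{m=j+1}^kp_m,\qquad\sum_{m=j+1}^kq_m\qquad\text{or}\qquad\sum_{m=j+1}^k(1+t)^{k-m}z_m,\]
according to the choice of $\Phi$. Each summand is at most $\varphi_k$ by Lemma \ref{lem:incr}. This proves \eqref{eq:goal} for all elementary pairs of rank $k+1$.

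Now suppose that $r>k+1$, and put $\N=\Tr_k\LL'$. Choose an element $e$ of the circuit of $\LL'$, so that $\N\sm e=\U_{k,r-1}$. Let $\G$ be obtained from $\N\sm e$ by adding $e$ as a coloop. By Example \ref{ex:free}, $(\G,\N)$ is an elementary pair of rank $k+1$. Moreover $\Tr_k\G=\U_{k,r}=\Tr_k\LL$. Thus \eqref{eq:goal} for $(\LL,\LL')$ is the inequality already proved for $(\G,\N)$.
\end{proof}

\section{An application to arbitrary matroids}\label{sec:five}

\subsection{Comparison with sparse paving matroids}
A matroid of rank $k$ is \emph{sparse paving} if each of its $k$-subsets is a basis or a circuit-hyperplane.

\begin{proof}[Proof of Theorem \ref{thm:all}]
By Example \ref{ex:free}, Theorem \ref{thm:main} applies with $\Mt=\U_{k,n}$. It gives the three inequalities, even with $\lambda$ replaced by
\[\Delta=\binom{n-1}{k-1}-\mu^+(\M)\leq\lambda.\]
If $\M$ is sparse paving, they are equalities by \cite[Theorem 1.5]{FV}.

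Conversely, let $k\geq3$ and suppose that equality holds for $P$ or for $Z$. We may assume that $\lambda>0$, so that $n>k$. Since $[t]p_k=[t]z_k=k-1>0$, we must have $\Delta=\lambda$. By Lemma \ref{lem:h}, the polynomial
\[T_{\U_{k,n}}(1,y)-T_\M(1,y)=\sum_{|A|\geq k,\ \rk_\M(A)<k}(y-1)^{|A|-k}\]
is then constant. So every set with more than $k$ elements spans $\M$. The hyperplanes of $\M$ are therefore the $\lambda$ non-bases, together with the $(k-1)$-sets that lie in no non-basis.

Let $s\leq k\lambda$ be the number of $(k-1)$-sets that do lie in a non-basis. Then $\M$ has $s-\lambda$ fewer hyperplanes than $\U_{k,n}$. The linear coefficient of $Z$ is the number of hyperplanes \cite{PXY}. That of $P$ is the number of hyperplanes minus the number of atoms \cite{EPW}, and $\M$ has at most $n$ atoms. In either case, equality forces $s-\lambda\geq(k-1)\lambda$. Hence $s=k\lambda$, and no $(k-1)$-set lies in two non-bases.

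A dependent $(k-1)$-set would lie in $n-k+1\geq2$ non-bases, so there is none. Every non-basis is therefore a circuit as well as a hyperplane.
\end{proof}

\subsection{Non-degeneracy}

\begin{proof}[Proof of Corollary \ref{cor:nondeg}]
Let $\M$ have $\rho\binom nk$ non-bases, where $\rho<\frac{k(n-k)}{4n^2}$. In particular $0<k<n$. A loop would force $\rho\geq k/n$, so $\M$ is loopless. This settles $k\leq2$.

Let $k=2m+1\geq3$. By \cite[Theorem 3.3]{GX} and the proof of Lemma \ref{lem:incr},
\[\tau(\U_{k,n})=\binom nk\binom km\frac{n-k}{(n-m)(n-m-1)},\qquad[t^m]q_k=\frac4{k+3}\binom km.\]
By Theorem \ref{thm:all} and \eqref{eq:tau}, a loopless matroid therefore has $\tau>0$ as soon as
\begin{equation}\label{eq:odd}
\rho<\frac{(k+3)(n-k)}{4(n-m)(n-m-1)}.
\end{equation}
Our hypothesis implies this.

Let $k\geq4$ be even. By averaging, there is an element $e$ such that the proportion of non-bases of $\M/e$ is at most $\rho$. As $\rho<\frac{k-1}{n-1}$, the matroid $\M/e$ is loopless. It satisfies \eqref{eq:odd} with $(k,n)$ replaced by $(k-1,n-1)$, so $\deg P_{\M/e}=\frac{k-2}2$. Finally, $P_\M\geq P_{\M/e}$ by the monotonicity of $P$ under contraction of flats \cite[Theorem 1.4]{BHMPW}.
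\end{proof}

\section{Final remarks}\label{sec:six}

\subsection{Stressed subsets}
A flat $F$ of a matroid $\M$ of rank $k$ is \emph{stressed} if $\M^F$ and $\M_F$ are uniform. Adding to the bases all $k$-sets $B$ with $|B\cap F|>\rk F$ gives a matroid $\Mt$ \cite{FS}. For a circuit-hyperplane this is the operation of Theorem \ref{thm:FV}.

\begin{cor}\label{cor:stressed}
The conclusions of Theorem \ref{thm:main} also hold when $\Mt$ is obtained from a loopless matroid $\M$ of rank $k\geq2$ by relaxing a stressed flat $F$.
\end{cor}

\begin{proof}
By \cite{FS}, $\mathscr P(\Mt)\sm\mathscr P(\M)$ is the part of $\mathscr P(\U_{k,n})$ where $\sum_{e\in F}x_e>\rk F$. Hence $[\Mt]-[\M]=[\U_{k,n}]-[\N]$, where the bases of $\N$ are the $k$-sets $B$ with $|B\cap F|\leq\rk F$. These include the bases of $\M$, so $\N$ is loopless. Since $P$, $Q$, $Z$ and $\mu^+$ are valuative, the claim follows from Theorem \ref{thm:main} applied to $\N$ and $\U_{k,n}$.
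\end{proof}

\subsection{Arbitrary weak maps}
The strongest statement suggested by our results is the following.

\begin{question}
Let $\M$ and $\Mt$ be loopless matroids of rank $k\geq2$ on $E$, and suppose that the bases of $\Mt$ are those of $\M$ together with $\lambda$ others. Is it true that $0\leq P_{\Mt}-P_\M\leq\lambda p_k$, and likewise for $Q$ and $Z$?
\end{question}

We have proved the upper bounds for generic relaxations and relaxations of stressed flats, and hence for any sequence of these operations. They also hold for every $\M$ when $\Mt$ is sparse paving, by Theorem \ref{thm:all} and \cite[Theorem 1.5]{FV}. We have proved the lower bound for $Q$ when $\M$ is a specialization of $\Mt$. We leave the general case open.

The terms of Theorem \ref{thm:formula} have constant coefficients that add up to $\Delta$. One might hope to bound each term by its constant coefficient times $q_k$, which would extend the upper bound for $Q$ to all specializations. The next example shows that this termwise bound is false for relative polynomials in general.

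\begin{ex}
We have $Q_{\U_{3,4},e}=1+2t$, so $b_{\U_{3,4},e}=(1-t)(1+3t+t^2)$. Let $\N$ be the graphic matroid of two $4$-cycles glued along the edge $e$. Lemma \ref{lem:par} gives $b_{\N,e}=(1-t)(1+3t+t^2)^2$. Hence $Q_{\N,e}=1+5t+5t^2$, whereas $q_5=1+4t+5t^2$.
\end{ex}

\end{document}
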